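\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\title{Scaling limit of the smart kinetic self-avoiding walk\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smart kinetic walk on $\Z^d$ jumps to a site chosen uniformly among the unvisited neighbors from which infinity can still be reached. It is thus the self-avoiding growth process that refuses only those steps which would trap it. We prove that, for $d$ large, it is diffusive and converges to Brownian motion. We also show that its increments eventually coincide with those of a stationary two-sided self-avoiding walk. Both results persist when the steps are reweighted by any bounded symmetric interaction of finite range, whatever its sign and strength.
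\end{abstract}

\section{Introduction}

A self-avoiding path that is grown one step at a time needs a rule to keep it out of dead ends. Two such rules were proposed in the 1980s.
\begin{enumerate}
\item The \emph{prudent} rule \cite{TD} forbids every step that points at a visited site. It is sufficient for survival, but far from necessary.
\item The \emph{smart} rule \cite{KL,WT} forbids exactly the steps after which the path cannot be continued forever. The resulting process is called the smart kinetic walk, or the indefinitely growing self-avoiding walk.
\end{enumerate}

In the plane, the prudent rule makes the path ballistic. Beffara, Friedli and Velenik \cite{BFV} found the scaling limit of the kinetic prudent walk. P\'etr\'elis, Sun and Torri \cite{PST} proved that the uniform prudent walk follows a diagonal, with Gaussian fluctuations. The smart rule on the hexagonal lattice generates, in a domain, the exploration path of critical percolation, which converges to $\mathrm{SLE}_6$ \cite{Sm,CN}. Simulations indicate the same limit on $\Z^2$ \cite{Ke}.

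In high dimensions, the \emph{uniform} measures are understood through the lace expansion. Brownian limits are due to Hara and Slade \cite{HS} for the self-avoiding walk, and to Heydenreich, Taggi and Torri \cite{HTT} for the prudent walk. These proofs use the fact that the weight of a path is at most the product of the weights of its pieces. This fails for the \emph{kinetic} measures, because forbidding one step makes the others more likely. The loop-erased walk \cite{La} is a self-avoiding growth process with a known Brownian limit, but it owes this to its representation in terms of simple random walk.

In this paper we identify the scaling limit of the smart kinetic walk on $\Z^d$ for all large $d$. We treat it as one member of a family of models, which we now define.

Let $\gamma=(\gamma_0,\dots,\gamma_t)$ be a nearest-neighbor self-avoiding path in $\Z^d$, and write $\gamma[s,t]$ for its portion between times $s$ and $t$. A \emph{direction} is one of the $2d$ unit vectors of $\Z^d$. A direction $e$ is \emph{admissible} for $\gamma$ if $\gamma_t+e$ lies in an infinite connected component of $\Z^d\setminus\gamma$. A path made of admissible steps always has an admissible direction.

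Fix an integer $R\ge1$ and $\kappa\in(0,1]$, and let $B_R=\{x\in\Z^d:|x|_1\le R\}$. An \emph{$(R,\kappa)$-rule} is a function $w(T,e)\in[\kappa,1]$ of a set $T\subset B_R$ and a direction $e$, invariant under signed permutations of the coordinates. The associated walk $X$ starts at $0$. Given $X[0,t]=\gamma$, it takes the step $e$ with probability proportional to
\begin{equation}\label{rule}
w\big((\gamma-\gamma_t)\cap B_R,\,e\big)\;\mathbf 1_{\{e\text{ is admissible for }\gamma\}}.
\end{equation}
The smart kinetic walk is the case $w\equiv1$. Other rules add stiffness, an attraction to the past, or a penalty for pointing at a visited site within distance $R$.

\section{Main results}

\begin{definition}
The diffusively rescaled path is
$$\widetilde X^n_t=n^{-1/2}\Big(X_{\lfloor nt\rfloor}+(nt-\lfloor nt\rfloor)\big(X_{\lfloor nt\rfloor+1}-X_{\lfloor nt\rfloor}\big)\Big),\qquad t\in[0,1].$$
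\end{definition}

\begin{theorem}[Brownian scaling limit]\label{thm1}
For every $R$ and $\kappa$ there exists $d_0$ such that the following holds. For every $d\ge d_0$ and every $(R,\kappa)$-rule on $\Z^d$, there is $\sigma\in(0,\infty)$ with
$$\frac1n\,\bE|X_n|^2\to\sigma^2\qquad\text{and}\qquad \widetilde X^n\Rightarrow\frac{\sigma}{\sqrt d}\,W\quad\text{in }C([0,1],\R^d),$$
where $W$ is a standard Brownian motion. Moreover $\sigma\to1$ as $d\to\infty$, uniformly over $(R,\kappa)$-rules. In particular, the smart kinetic walk converges to Brownian motion in all sufficiently high dimensions.
\end{theorem}

The second result describes the walk at the lattice scale.

\begin{theorem}[Loss of memory]\label{thm2}
In the same setting, $X$ can be coupled with a self-avoiding path $(X^*_t)_{t\in\Z}$ that has stationary ergodic increments, in such a way that
$$\bP\big(X_{t}-X_{t-1}\ne X^*_{t}-X^*_{t-1}\text{ for some }t\ge n\big)\le n^{-1000},\qquad n\ge1.$$
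Hence the path seen from $X_n$ converges locally in law to $X^*-X^*_0$.
\end{theorem}

Our $d_0$ is far from optimal, and we do not compute it. The kinetic prudent walk itself, which sees infinitely far along the axes, is not covered by these theorems.

The proof is an induction on the length of the path, in which the walk repeatedly tries to follow a fresh copy of itself. This scheme comes from the work of Elboim and Kozma \cite{EK} on once-reinforced random walk with small reinforcement, which followed \cite{ES} and was extended in \cite{CT}. We also borrow from \cite{EK} the idea that a crowded region offers many opportunities to escape. Claim \ref{cl1} plays the role of their capacity estimate.

Those works concern small, local and elliptic perturbations of simple random walk, and \eqref{rule} has none of these three properties. Admissibility can depend on arbitrarily distant sites. Also, the walk can be forced through a long tunnel that it built earlier, and inside the tunnel it has no randomness at all. We project the path onto a lattice of fixed dimension, which makes every estimate uniform in $d$. A random lifting of the projection replaces ellipticity. Short straight portions of the projected path, which we call necks, both localize the admissibility condition and cut the tunnels.

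\subsection{Organization of the paper}
Section \ref{s3} couples walks started at different times, and sets up the projection and the induction. Section \ref{s4} shows how the walk escapes from its past. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s5}.

\section{Coupling and projection}\label{s3}

Throughout the paper,
$$k=10^7,\qquad \alpha=k/20,\qquad a=\alpha/4,$$
and $d\ge2k$. Constants $c,C$ may depend on $R$ and $\kappa$, but never on $d$ or on the rule. Norms, distances and the closed balls $B(y,r)$ are Euclidean. Time intervals are intervals of integers.

\subsection{Walks started at different times}

Let $\xi_t(e)$, for $t\in\Z$ and $e$ a direction, be independent exponential variables of mean one. Let $\cF_t$ be the $\sigma$-algebra generated by $(\xi_s)_{s\le t}$. For $s\in\Z$, the walk $Y^s$ starts from the origin at time $s$, with no past. At each time $t>s$ it takes the admissible direction $e$ that minimizes $\xi_t(e)$ divided by the weight of $e$. This step has law \eqref{rule}. We put
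$$X=Y^0,\qquad \Delta^s_t=Y^s_t-Y^s_{t-1},\qquad U_t=\Delta_t^{t-1}.$$
The construction commutes with time shifts and with signed permutations of the coordinates. By symmetry, $U_t$ is the minimizer of $\xi_t$. So the $U_t$ are the steps of a simple random walk.

A direction $e$ \emph{leads} at time $t$ if $\xi_t(e)<\kappa\,\xi_t(e')$ for all $e'\ne e$. This has probability at least $\kappa/(2d)$. A leading direction is taken by every walk for which it is admissible.

\subsection{The projection}

Let $q=\lfloor (d-1)/k\rfloor\ge d/(2k)$, and choose disjoint sets $I_1,\dots,I_k\subset\{1,\dots,d-1\}$ of size $q$. Define $\pi:\Z^d\to\Z^k$ by $(\pi x)_i=\sum_{j\in I_i}x_j$, so that $|\pi x|\le|x|_1$. Let $f_1,\dots,f_k$ be the standard basis of $\Z^k$, and set
$$S^s_t=\pi Y^s_t,\qquad S_t=\pi X_t,\qquad A_t=\{S_0,\dots,S_t\},\qquad A_{-1}=\emptyset.$$
A \emph{cube of radius $\rho$} is a translate of $[-\rho,\rho]^k\cap\Z^k$.

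If $\pi x\notin A_t$, then the whole line through $x$ parallel to the $d$-th axis is unvisited. Hence a step to such a site $x$ is admissible. With $p_0=\kappa/(4k)$, it follows that
\begin{equation}\label{force}
\begin{gathered}
\text{given $\cF_t$, the process $S$ traces any prescribed self-avoiding path of length $l$}\\
\text{that starts at $S_t$ and then avoids $A_t$ with probability at least $p_0^{\,l}$.}
\end{gathered}
\end{equation}

The next lemma says when the beginning of a path may be ignored.

\begin{lemma}\label{local}
Let $\gamma=\gamma[0,t]$ be self-avoiding and let $0<u<t$. Put $P=\pi\gamma[0,u-1]$ and $F=\pi\gamma[u+1,t]$. Suppose that
\begin{enumerate}
\item[(i)] $\dist(P,F)>1$;
\item[(ii)] $\pi\gamma_u$ has a neighbor outside $P\cup F$;
\item[(iii)] $\dist(\pi\gamma_t,P)>R$.
\end{enumerate}
Then $\gamma$ and $\gamma[u,t]$ have the same admissible directions and the same weights.
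\end{lemma}

\begin{proof}
The weights agree by (iii). A direction that is admissible for $\gamma$ is admissible for $\gamma[u,t]$.

Conversely, let $e$ be inadmissible for $\gamma$, and assume that $x=\gamma_t+e\notin\gamma[u,t]$. By (i), $x\notin\gamma$. So $x$ lies in a finite component $\mathcal C$ of $\Z^d\setminus\gamma$. Every site of $\mathcal C$ projects into $\pi\gamma$, since otherwise $\mathcal C$ would contain a line. No site of $\mathcal C$ projects to $\pi\gamma_u$, since by (ii) it would have a neighbor that projects outside $\pi\gamma$.

Thus $\pi\mathcal C$ is a connected subset of $P\cup F$ that contains $\pi x\notin P$. By (i), $\pi\mathcal C\subset F$, and no site of $\gamma[0,u-1]$ is adjacent to $\mathcal C$. So $\mathcal C$ is also a component of $\Z^d\setminus\gamma[u,t]$.
\end{proof}

\subsection{The induction hypothesis}

The walk $\pi(U_1+\dots+U_l)$ is a lazy simple random walk on $\Z^k$, which takes each unit step with probability at least $1/(4k)$. Its point probabilities are $O(l^{-k/2})$. So there is an absolute constant $K$ such that
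\begin{equation}\label{srw}
\sup_y\bP\big(|\pi(U_1+\dots+U_l)-y|\le l^{1/10}\big)\le (K-1)\,l^{-\alpha},\qquad l\ge1.
\end{equation}
Let $0<\eta\le\eta_0$, where $\eta_0=\eta_0(R,\kappa)\le1/(8k)$ is fixed in Lemma \ref{half}. We say that $(\mathrm H_n)$ holds if
\begin{align}
\bP\big(\Delta^0_l\ne\Delta^1_l\big)&\le\eta\,l^{-\alpha}&&\text{for }2\le l<n,\label{Ha}\\
\sup_y\bP\big(|S_l-y|\le l^{1/10}\big)&\le K\,l^{-\alpha}&&\text{for }1\le l<n.\label{Hb}
\end{align}

\begin{proposition}\label{main}
For every $\eta\in(0,\eta_0]$ there is $d_0=d_0(R,\kappa,\eta)$ such that $(\mathrm H_n)$ holds for all $n$, all $d\ge d_0$ and all $(R,\kappa)$-rules.
\end{proposition}

All the remaining lemmas assume $(\mathrm H_n)$. Whenever needed, they also assume that $n$ is large in terms of $R$ and $\kappa$. We use the scales
$$m=\lceil n^{1/200}\rceil,\qquad L=2\lceil(\log n)^{1/200}\rceil,\qquad \Lambda=L^7,\qquad p=e^{-L^{100}}=n^{-o(1)}.$$
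A set $A\subset\Z^k$ is \emph{$\lambda$-sparse} if $|A\cap B(y,r)|\le\lambda r^a$ for all $y\in\Z^k$ and all integers $r\ge L$.

\begin{lemma}\label{cons}
For $0\le j<t<n$ and $x\ge4$,
\begin{gather}
\bP\big(\Delta^0_t\ne\Delta^j_t\big)\le\tfrac12\eta\,(t-j)^{1-\alpha},\label{agree}\\
\bP\Big(\max_{j\le s<n}|S_s-S_j-S^j_s|>x\Big)\le\eta\,(x/4)^{2-\alpha}.\label{track}
\end{gather}
If $A$ is $3$-sparse, $z\in\Z^k$ and $j\ge\sqrt L$, then
\begin{equation}\label{avoid}
\bP\big(\dist(z+S_t,A)\le t^{1/10}\text{ for some }j\le t<n\big)\le j^{-\alpha/3}.
\end{equation}
Finally, let $V=\sum_{t=1}^N\Delta_t^{t-l_t}$, with deterministic $l_t\in[1,n-1]$. For every unit vector $\theta\in\R^k$,
\begin{equation}\label{var}
\big|\,\|V\|_2-\sqrt N\,\big|\le\sqrt{\eta N},\qquad \bE(\theta\cdot\pi V)^2\ge\frac N{8k}.
\end{equation}
\end{lemma}

\begin{proof}
Move the starting time from $0$ to $j$, one unit at a time. By \eqref{Ha}, the probability in \eqref{agree} is at most $\eta\sum_{l>t-j}l^{-\alpha}$. Summing \eqref{agree} over $t\ge j+\lfloor x/2\rfloor$ gives \eqref{track}.

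In \eqref{avoid}, only the points of $A\cap B(z,2t)$ matter at time $t$. There are at most $3(2t^2)^a$ of them, because $t^2\ge L$. So \eqref{Hb} bounds the probability by $C\sum_{t\ge j}t^{-\alpha/2}$.

For \eqref{var}, write
$$\Delta_t^{t-l_t}-U_t=\sum_{l=2}^{l_t}\big(\Delta_t^{t-l}-\Delta_t^{t-l+1}\big).$$
For fixed $l$, the terms are centered, and each is nonzero with probability at most $\eta l^{-\alpha}$. Two of them are independent when their times differ by at least $l$. Hence, if $\varphi$ is the identity or the map $x\mapsto\theta\cdot\pi x$,
$$\Big\|\varphi\Big(V-\sum_{t\le N}U_t\Big)\Big\|_2\le\sum_{l\ge2}\big(8\eta N\,l^{1-\alpha}\big)^{1/2}\le\sqrt{\eta N}.$$
We conclude using $\bE|U_t|^2=1$, $\bE(\theta\cdot\pi U_t)^2=q/d\ge1/(2k)$ and $\eta\le1/(8k)$.
\end{proof}

\section{Escaping from the past}\label{s4}

We say that $X$ \emph{follows} $Y^t$ if $\Delta^0_s=\Delta^t_s$ for all $t<s\le n$. For $t\ge1$ this involves fewer than $n$ steps of $Y^t$, so Lemma \ref{cons} applies to them. Note that $Y^t$ is independent of $\cF_t$.

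\subsection{Leaving a hyperplane}

Let $\theta\in\R^k$ be a unit vector. Choose $f\in\{\pm f_1,\dots,\pm f_k\}$ that maximizes $\theta\cdot f$, so that $\theta\cdot f\ge k^{-1/2}$. Given an even integer $b$ and $g>0$, let $\nu$ be the first time $j\ge b$ at which $\theta\cdot S_j\ge g$. Let $\cE(\theta,g)$ be the event that
\begin{itemize}
\item at each of the times $1,\dots,b$, a direction with projection $f$ leads;
\item $\nu\le g^5$;
\item $\theta\cdot S_j\ge\frac34\,b\,\theta\cdot f$ for $b\le j\le\nu$.
\end{itemize}

\begin{lemma}\label{half}
There are an even integer $b\ge8\sqrt k\,(R+2)$ and constants $c_0,\eta_0>0$, all depending only on $R$ and $\kappa$, such that
$$\bP\big(\cE(\theta,g)\big)\ge c_0\,g^{-20}\qquad\text{whenever }\eta\le\eta_0,\ g\ge b\text{ and }g^5<n.$$
\end{lemma}

\begin{proof}
We take $b$ large, and then $c_0=p_0^{\,b}$ and $\eta_0=\min(c_0,1/(8k))$. Put
$$H_j=\theta\cdot S_j,\qquad g_0=b\,\theta\cdot f,\qquad g_{i+1}=g_i^2,\qquad N_i=\lceil64kg_i^2\rceil.$$
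Let $\cE_i$ be the event $\cE(\theta,g_i)$ with the bound on $\nu$ replaced by $\nu\le2N_i$. We prove by induction that $\bP(\cE_i)\ge c_0g_i^{-10}$ as long as $2N_i<n$. This suffices, because the first $g_i\ge g$ satisfies $g_i\le g^2$ and $2N_i\le g^5$.

The case $i=0$ only requires $b$ leading directions. For the step from $i$ to $i+1$, write $G=g_{i+1}$ and $N=N_{i+1}$. By \eqref{var}, $\bE H_N^2\ge8G^2$. Since $H_N$ is symmetric and bounded by $N$, we get $\bP(H_N\ge2G)\ge2G^2/N^2$. Decomposing according to a time at which $H$ is minimal on $[0,N]$, we find $j<N$ such that
$$\bP\big(H_t\ge H_j\text{ for }j\le t\le N,\ \ H_N-H_j\ge2G\big)\ge2G^2/N^3\ge2c\,G^{-4},$$
where $c$ depends only on $k$.

For $x=g_i/8$, the bound in \eqref{track} is at most $\eta G^{-15}$. Compare $X$ with $Y^j$. We see that a fresh walk has the following property with probability at least $cG^{-4}$: its height stays at least $-g_i/8$ for $N-j$ steps, and is then at least $G$.

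Apply this to $Y^\nu$ on the event $\cE_i$. Compare $X$ with $Y^\nu$ by \eqref{track}, with the same $x$ and a union bound over $\nu\le2N_i$. When all these events occur, $H$ reaches $G$ by time $2N_i+N\le2N$, and between $\nu$ and that time it stays at least $\frac34g_i$. Therefore
$$\bP(\cE_{i+1})\ge c_0G^{-5}\cdot c\,G^{-4}-2N_i\,\eta\,G^{-15}\ge c_0G^{-10}.\qedhere$$
\end{proof}

\subsection{Following a fresh walk}

\begin{lemma}\label{launch}
Let $t\ge1$, $g\ge b$ and $z_j=S_t+S^t_{t+j}$. Suppose that
\begin{enumerate}
\item[(i)] $\theta\cdot(z-S_t)\le1/(2\sqrt k)$ for every $z\in A_t\cap B(S_t,2g^5)$;
\item[(ii)] the event $\cE(\theta,g)$ occurs for $Y^t$, with $\nu$ counted from time $t$;
\item[(iii)] $\dist(z_j,A_t)>2b$ for $\nu\le j\le n-t$.
\end{enumerate}
Then $X$ follows $Y^t$.
\end{lemma}

\begin{proof}
By (i), the sites $S_t+jf$ with $1\le j\le b$ are not in $A_t$. So both walks take the $b$ leading directions.

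Next, for $b\le j\le n-t$,
\begin{equation}\label{far}
\dist\big(z_j,\,A_t\cup\{z_0,\dots,z_{b/2}\}\big)>R+1.
\end{equation}
For $j\ge\nu$ this follows from (iii). For $j\le\nu$, the site $z_j$ lies in $B(S_t,g^5)$, so the points of $A_t$ outside $B(S_t,2g^5)$ are far from it. In the direction $\theta$, it is higher than each remaining point of the set by at least $b/(4\sqrt k)$.

Suppose that the two walks have made the same $j\ge b$ steps after time $t$, with $t+j<n$. By (i) and \eqref{far}, Lemma \ref{local} applies to both of them with $u=t+b/2$. Their portions after time $u$ agree up to translation, so their next steps agree.
\end{proof}

\subsection{Escaping through an empty cube}

Let $Z_t=\Delta_t^{t-m}$. This is a stationary sequence, and $Z_t$ depends only on $\xi_{t-m+1},\dots,\xi_t$.

\begin{definition}
A time $t$ is \emph{remote} if $t\ge m$ and $\dist(S_t,A_{t-m})>L^{81}$. It is \emph{regular} if it is remote and $\Delta^0_t=Z_t$.
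\end{definition}

\begin{lemma}\label{exit}
Let $t\ge1$ and $\rho\in\{L^6,L^{80}\}$. Suppose that $A_t$ is $2$-sparse and that $S_t$ lies in a cube $Q$ of radius $\rho$ disjoint from $A_{t-1}$. Then there is an $\cF_t$-measurable time $v\in[t+\rho,\,t+L^{81}]$ such that, given $\cF_t$, the following all hold with probability at least $e^{-L^{90}}$:
\begin{enumerate}
\item[(i)] $S$ stays on the inner boundary of $Q$ during $[t,v-\rho]$, and then reaches the center of $Q$ by $\rho$ steps equal to $f_1$;
\item[(ii)] $\dist(S_{v+j},A_v)>j^{1/10}$ for $L\le j\le n-v$;
\item[(iii)] every time in $[v+m,n]$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a self-avoiding path as in (i), of length $v-t\le C\rho$. By \eqref{force}, it is traced with probability at least $p_0^{C\rho}$. The set $A_v$ is then $3$-sparse, and hypothesis (i) of Lemma \ref{launch} holds at time $v$ with $\theta=f_1$ and $g=L$.

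We now ask three things of $Y^v$.
\begin{itemize}
\item It realizes $\cE(f_1,L)$. This has probability at least $c_0L^{-20}$.
\item $\dist(S_v+S^v_{v+j},A_v)>j^{1/10}$ for $L\le j<n$. By \eqref{avoid}, this fails with probability at most $L^{-\alpha/3}$.
\item Whenever $v\le s\le s'-m$ and $s'\le n$, we have $\Delta^v_{s'}=Z_{s'}$ and $|S^v_{s'}-S^v_s|>L^{81}$. Use \eqref{agree}, then \eqref{track} with $x=m^{1/20}$, and \eqref{Hb} for $Y^s$. The failure probability is at most
$$n\,m^{1-\alpha}+n\,(m^{1/20}/4)^{2-\alpha}+n^2Km^{-\alpha}\le1/n.$$
\end{itemize}
All three hold with probability at least $c_0L^{-20}/2$. Since $\nu\ge L$ and $L^{1/10}>2b$, Lemma \ref{launch} shows that $X$ then follows $Y^v$. This gives (ii) and (iii).
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

An event is \emph{negligible} if, under $(\mathrm H_n)$, its probability is $O(n^{-D})$ for every $D$, uniformly in $d$ and in the rule. Let $\tau$ be the first time $t$ at which $A_t$ is not $1$-sparse. Note that $A_\tau$ is $2$-sparse.

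We first show that the projected path visits few sites of each ball, and visits each site few times.

\begin{lemma}\label{sparse}
The event $\{\tau\le n\}$ is negligible.
\end{lemma}

\begin{lemma}\label{visits}
Outside a negligible event, $S$ visits no site more than $m$ times during $[0,n]$.
\end{lemma}

Next we produce necks. A time $u\in[2\Lambda,\,n-2m]$ is a \emph{neck} if $S_s-S_{s-1}=f_1$ for $u-2\Lambda<s\le u+2\Lambda$, and
\begin{equation}\label{neck}
|S_{s'}-S_s|\ge\min(s'-s,\Lambda)\quad\text{whenever }0\le s\le s'\le u+2m,\ \ s\le u+\Lambda,\ \ s'\ge u-\Lambda.
\end{equation}

\begin{lemma}\label{necks}
Outside a negligible event, every interval of $m^2$ remote times in $[1,n]$ contains a neck.
\end{lemma}

These three facts rule out long tunnels, and lead to the key estimate.

\begin{lemma}\label{regular}
Outside a negligible event, all but at most $m^{10}$ times in $[1,n]$ are regular.
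\end{lemma}

The four lemmas are proved in Sections \ref{s52}--\ref{s55}. We first deduce the theorems from them.

\subsection{Proof of Proposition \ref{main} and of the theorems}

\begin{claim}\label{spread}
Assume $(\mathrm H_n)$, with $n$ large. If $0\le s<s'\le n$ and $s'-s\ge n^{0.9}$, then
$$\sup_y\bP\big(|S_{s'}-S_s-y|\le n^{1/10}\big)\le n^{-0.08k}.$$
\end{claim}

\begin{proof}
Let $l=\lceil n^{0.7}\rceil$ and $N=\lfloor(s'-s)/(l+m)\rfloor$, so that $n^{0.2}/3\le N\le n^{0.3}$. Cut $(s,s']$ into $N$ blocks of length $l$, each followed by a gap of length $m$, and a final remainder. Let $V_1,\dots,V_N$ be the sums of $\pi Z_t$ over the blocks, and let $V'$ be the sum over the remainder. These vectors are independent. By Lemma \ref{regular}, outside a negligible event,
$$\Big|S_{s'}-S_s-V'-\sum_jV_j\Big|\le Nm+2m^{10}\le n^{0.31}.$$

By \eqref{var}, each coordinate of $V_j$ has variance at least $l/(8k)$. It is a sum of $m$ sums of independent, centered and bounded variables, so its $L^4$ norm is at most $C\sqrt{ml}$. By the Paley--Zygmund inequality, its absolute value is at least $\sqrt{l/(16k)}$ with probability at least $c/m^2$. So, outside a negligible event, each of the $k$ coordinates is that large in at least $n^{0.18}$ blocks.

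Reflecting the axes in $I_i$ changes the sign of the $i$-th coordinate of $V_j$, and of no other coordinate. Hence, given $V'$ and all the absolute values, the signs are independent and uniform. The Erd\H os--Littlewood--Offord inequality \cite{Er} states that a randomly signed sum with $N'$ terms of size at least $x$ lies in a given interval of length less than $2x$ with probability at most $1/\sqrt{N'}$. Since $\sqrt l\ge n^{0.35}$, each coordinate contributes a factor $n^{-0.09}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Induction step.} Assume $(\mathrm H_n)$, with $n\ge n_0(R,\kappa,\eta)$. Claim \ref{spread} gives \eqref{Hb} for $l=n$.

To prove \eqref{Ha} for $l=n$, we apply Lemmas \ref{necks} and \ref{regular} and Claim \ref{spread} to both $Y^0$ and $Y^1$. Regularity refers to the same sequence $Z$ for the two walks. With probability at least $1-3n^{2-0.08k}$, the following hold.
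\begin{itemize}
\item There is an interval $I\subset[2,n]$ of $3\lceil n^{0.9}\rceil$ times that are regular for both walks. In particular, the two walks have the same increments on $I$.
\item The middle third of $I$ contains a neck $u$ of $Y^0$.
\item For $i=0,1$, we have $|S^i_{s'}-S^i_s|>n^{1/10}$ whenever $i\le s<s'\le n$ and $s'-s\ge n^{0.9}$.
\end{itemize}
On this event, for $i=0,1$,
$$|S^i_{s'}-S^i_s|\ge\min(s'-s,\Lambda)\qquad\text{for all }i\le s\le u\le s'\le n.$$
Indeed, if $s$ or $s'$ is outside $I$, this is the third property. If both are in $I$, it follows from \eqref{neck} when $s'-s<m$, and from the remoteness of $s'$ otherwise.

So Lemma \ref{local} applies to both walks, with this $u$, at every time $t\in[\max I,n]$. For its hypothesis (ii), take the site $S^i_u+f_2$. By induction on $t$, the two walks have the same increments from $I$ up to time $n$. Hence
$$\bP(\Delta^0_n\ne\Delta^1_n)\le3n^{2-0.08k}\le\eta\,n^{-\alpha},$$
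and $(\mathrm H_{n+1})$ holds.

\emph{Base case.} It remains to check $(\mathrm H_{n_0})$ for large $d$. Recall that $n_0$ does not depend on $d$. Consider the event that $\xi_t(e)>\xi_t(U_t)/\kappa$ for all $t\le n_0$ and all $e\in\{\pm U_1,\dots,\pm U_{t-1}\}$. It has probability at least $1-n_0^2/(\kappa d)$.

On this event, $U_t$ always lies on a new axis. The directions on new axes are admissible, and they have equal weights by symmetry. Therefore $\Delta^s_t=U_t$ for all $0\le s<t\le n_0$. Together with \eqref{srw}, this gives $(\mathrm H_{n_0})$ once $d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{main} and the Borel--Cantelli lemma, $\Delta^s_t$ is eventually constant as $s\to-\infty$. Call its limit $\Delta^*_t$, and let $X^*$ be the path with these increments and $X^*_0=0$. The sequence $\Delta^*$ is a factor of an i.i.d.\ sequence, so it is stationary and ergodic. Every finite portion of $X^*$ is a translate of a portion of some $Y^s$, so $X^*$ is self-avoiding. By \eqref{agree},
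\begin{equation}\label{star}
\bP(\Delta^0_t\ne\Delta^*_t)\le\tfrac12\eta\,t^{1-\alpha}.
\end{equation}
It remains to sum over $t\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use Gordin's martingale approximation \cite{Go}. For $t\ge1$, the step $\Delta^0_t$ is centered and independent of $\cF_0$. So \eqref{star} shows that
$$\sum_{t\ge1}\big\|\bE[\Delta^*_t\,|\,\cF_0]\big\|_2\le\sum_{t\ge1}\|\Delta^*_t-\Delta^0_t\|_2<\infty.$$
Thus $\Gamma_t=\sum_{s>t}\bE[\Delta^*_s\,|\,\cF_t]$ is a stationary sequence in $L^2$. The variables $M_t=\Delta^*_t+\Gamma_t-\Gamma_{t-1}$ are stationary ergodic martingale differences. By symmetry, their covariance matrix is $(\sigma^2/d)\,\mathrm{Id}$ for some $\sigma\ge0$.

The difference $X_t-(M_1+\dots+M_t)$ is bounded in $L^2$, and its maximum over $t\le n$ is $o(\sqrt n)$ almost surely. Hence $\bE|X_n|^2/n\to\sigma^2$. The functional central limit theorem for martingales \cite[Theorem 7.1.4]{EtK} gives the convergence of $\widetilde X^n$.

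Finally, \eqref{var} gives $|\sigma-1|\le\sqrt\eta$. So $\sigma>0$. Since $\eta$ can be taken arbitrarily small when $d$ is large, $\sigma\to1$ as $d\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{sparse}}\label{s52}

We will use the following fact twice. Let $\cT\subset[1,n]$ be a random set with $\{t\in\cT\}\in\cF_t$. If $\bP(\max\cT<t+l\,|\,\cF_t)\ge\delta$ on $\{t\in\cT\}$ for every $t$, then
\begin{equation}\label{trials}
\bP(|\cT|>il)\le(1-\delta)^i,\qquad i\ge1.
\end{equation}
To see this, start from $\min\cT$, and repeatedly pass to the first element of $\cT$ that is larger by at least $l$.

If $\tau\le n$, then there are $y\in B(0,2n)$ and an integer $r\in[L,n]$ with
\begin{equation}\label{heavy}
|A_\tau\cap B(y,r)|>r^a.
\end{equation}
Fix $y$ and $r$, and put
$$g=r^{1/2000},\qquad G=g^{11},\qquad j_0=\lceil\sqrt r\,\rceil.$$
For $x\in\Z^k$, let $t(x)$ be the first time at which $S$ enters $B(x,G)$. Let $\bar S$, with law $\bar\bP$, be an independent copy of $S$. When $t(x)<\infty$, set
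$$h(x)=\bar\bP\big(\dist(x+\bar S_j,\,A_{t(x)-1})>G-g/4\ \text{ for }0\le j\le j_0\big).$$
Call a time $t\in[1,\tau\wedge n]$ \emph{exposed} if $t=t(x)$ for some $x\in B(y,2r)$ with $h(x)\ge1/(8j_0)$. This event belongs to $\cF_t$, and it implies $S_t\in B(y,3r)$.

\begin{claim}\label{cl1}
If $\tau\le n$ and \eqref{heavy} holds, then at least $r^{a/2}$ times are exposed.
\end{claim}

\begin{claim}\label{cl2}
If $t$ is exposed, then given $\cF_t$, with probability at least $1/r$ no time from $t+r^{11}$ on is exposed.
\end{claim}

By the two claims and \eqref{trials}, the event that $\tau\le n$ and \eqref{heavy} holds has probability at most $\exp(-r^{a/4})\le\exp(-(\log n)^2)$. A union bound over $y$ and $r$ proves the lemma.

\begin{proof}[Proof of Claim \ref{cl1}]
The path $S$ is fixed throughout this proof. For $0\le i\le r/j_0$, let
$$\mathcal V_i=\{x\in B(y,r+ij_0):t(x)\le\tau\}.$$
These sets increase with $i$, and their sizes lie between $r^a$ and $(5r)^k$. There are at least $\sqrt r/2$ of them. So $|\mathcal V_{i+1}|\le2|\mathcal V_i|$ for some $i$.

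Let $z\in\mathcal V_i$, and note that $j_0^{1/10}>G$. By \eqref{avoid} and \eqref{track}, the following both hold with $\bar\bP$-probability at least $1/2$:
\begin{gather}
\dist(z+\bar S_j,A_\tau)>G\quad\text{for }j_0\le j\le2j_0,\label{t1}\\
|\bar S_{j+l}-\bar S_j-\bar S^j_{j+l}|\le g/4\quad\text{for }0\le j,l\le j_0.\label{t2}
\end{gather}
On this event, choose $j\le2j_0$ that minimizes $t(z+\bar S_j)$, and put $x=z+\bar S_j$. Then $t(x)\le t(z)\le\tau$. So \eqref{t1} forces $j<j_0$, and $x\in\mathcal V_{i+1}$. By minimality, the whole path $z+\bar S[0,2j_0]$ is at distance more than $G$ from $A_{t(x)-1}$. By \eqref{t2},
$$\dist\big(x+\bar S^j_{j+l},\,A_{t(x)-1}\big)>G-g/4\qquad\text{for }0\le l\le j_0.$$

For fixed $x$ and $j$, the last display has probability $h(x)$. For fixed $j$ and $\bar S$, the map $z\mapsto z+\bar S_j$ is injective. Summing over $z$ therefore gives
$$\tfrac12|\mathcal V_i|\le j_0\sum_{x\in\mathcal V_{i+1}}h(x).$$
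The points with $h(x)<1/(8j_0)$ contribute at most $|\mathcal V_i|/4$ to the right-hand side. So at least $r^a/(4j_0)$ points of $\mathcal V_{i+1}$ have $h(x)\ge1/(8j_0)$. At most $(3G)^k=3^kr^{55000}$ points share a given value of $t(x)$. Since $a=125000$, the claim follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl2}]
Let $x$ be as in the definition of an exposed time. Put $D=|x-S_t|\in(G-1,G]$ and $\theta=(x-S_t)/D$. For every $z$,
\begin{equation}\label{ball}
|z-x|^2=D^2-2D\,\theta\cdot(z-S_t)+|z-S_t|^2.
\end{equation}
The ball $B(x,G)$ is disjoint from $A_{t-1}$, and $D\ge4\sqrt k\,g^{10}$. So \eqref{ball} gives hypothesis (i) of Lemma \ref{launch}.

With $z_j=S_t+S^t_{t+j}$, consider the following events.
\begin{enumerate}
\item $Y^t$ realizes $\cE(\theta,g)$, with hitting time $t+\nu$.
\item $\dist(x+S^{t+\nu}_{t+\nu+l},\,A_{t-1})>G-g/4$ for $0\le l\le j_0$.
\item $|z_{j+l}-z_j-S^{t+j}_{t+j+l}|\le g/4$ for all $j\le g^5$ and $l\le j_0$.
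\item $\dist(z_j,A_t)>j^{1/10}$ for $j_0\le j<n$.
\end{enumerate}
Since $t+\nu$ is a stopping time, the first two hold together with probability at least $c_0g^{-20}h(x)$. By \eqref{track} and \eqref{avoid}, each of the last two fails with probability at most $r^{-100}$. So all four hold with probability at least $1/r$.

Suppose that they do. By \eqref{ball}, $|z_\nu-x|\le G-g+1$. The second and third events then give
$$\dist(z_j,A_{t-1})>g/2-1\qquad\text{for }\nu\le j\le\nu+j_0.$$
Also, $S_t$ is within distance $1$ of $A_{t-1}$. Together with the fourth event, this verifies hypothesis (iii) of Lemma \ref{launch}. So $X$ follows $Y^t$. For $r^{11}\le j\le n-t$, the fourth event gives $|S_{t+j}-S_t|>6r$, and hence $S_{t+j}\notin B(y,3r)$.
\end{proof}

\subsection{Proof of Lemma \ref{visits}}

Fix $y\in B(0,n)$, and let $Q$ be the cube of radius $L^7$ centered at $y$. It contains at least $(L/2)^k$ disjoint cubes of radius $L^6$. Since $7a<k$, at each time $t<\tau$ one of them is disjoint from $A_t$. We want to steer the walk to that cube. The route may cross $A_t$, so \eqref{force} does not apply, and we use self-avoidance instead.

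Fix a spanning tree of $Q$ with diameter at most $CL^7$. Lift each of its edges, independently, to one of the $q$ directions with that projection, chosen uniformly. After fixing the image of $y$, this defines a random map $\phi:Q\to\Z^d$ with $\pi\circ\phi=\mathrm{id}$. The translates of $\phi(Q)$ by the elements of $\ker\pi$ partition $\pi^{-1}(Q)$ into \emph{sheets} of $|Q|$ sites each.

When $S_t\in Q$, let $\psi_t$ be the probability, over $\phi$ alone, that the sheet through $X_t$ is disjoint from $X[0,t-1]$. Let $N$ be the number of times $t\le n$ with $S_t\in Q$. Since $X$ is self-avoiding, it enters at least $N/|Q|$ different sheets, whatever $\phi$ is. Hence $\sum_t\psi_t\ge N/|Q|$. So, on $\{\tau>n\}$, the set
$$\cT=\big\{t\in[1,n]:\ t<\tau,\ S_t\in Q,\ \psi_t\ge1/(2|Q|)\big\}$$
has at least $N/(2|Q|)-1$ elements.

Let $t\in\cT$, and let $Q'\subset Q$ be a cube of radius $L^6$ disjoint from $A_t$. Take a tree path from $S_t$ to $Q'$, stopped when it first enters $Q'$, and let $l\le CL^7$ be its length. It has $q^l$ lifts that start at $X_t$. A proportion at least $\psi_t$ of them avoid $X[0,t-1]$.

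Every step of such a lift is admissible, because the rest of the lift leads through unvisited sites to an unvisited line. So $X$ traces one of these lifts with probability at least $\psi_t\,q^l(\kappa/2d)^l\ge\psi_t\,p_0^{\,l}$. Lemma \ref{exit} then applies at time $t+l$. By its part (ii),
$$\bP\big(\max\cT<t+L^{82}\,\big|\,\cF_t\big)\ge\frac{p_0^{\,l}\,e^{-L^{90}}}{2|Q|}\ge p.$$
By \eqref{trials}, the event $\{\tau>n,\ N>m\}$ has probability at most $\exp(-m^{1-o(1)})$. A union bound over $y$ and Lemma \ref{sparse} complete the proof.\qed

\subsection{Proof of Lemma \ref{necks}}

We first check that the event of Lemma \ref{exit} with $\rho=L^{80}$ makes $u=v-\rho/2$ a neck, provided that $u+2m\le n$. The steps around time $u$ are equal to $f_1$. Let $s\le s'$ be as in \eqref{neck}.
\begin{itemize}
\item Suppose that $s'\le v$. Then $S_{s'}$ lies on the straight segment, at distance at least $\rho/3$ from the boundary of $Q$. The site $S_s$ lies on the same segment, on that boundary, or outside $Q$. So \eqref{neck} holds.
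\item Suppose that $s'=v+j$ with $j>0$. We have $|S_s-S_v|\ge\rho/3$. If $j\le\rho/6$, then $|S_{s'}-S_s|\ge\rho/6$. Otherwise, part (ii) of Lemma \ref{exit} gives $|S_{s'}-S_s|>(\rho/6)^{1/10}>\Lambda$.
\end{itemize}

Now fix an interval $I\subset[1,n]$ of $m^2$ times. It contains $\lfloor m/5\rfloor$ disjoint intervals of the form $[s,s+5m)$. Say that such an interval \emph{fails} if both of the following occur:
\begin{itemize}
\item at some time $t\in(s,s+m]$ with $t<\tau$, the process $S$ enters a cube of radius $L^{80}$ that is disjoint from $A_{t-1}$;
\item there is no neck in $[s,s+2m]$.
\end{itemize}
Failure is decided by time $s+4m$. Apply Lemma \ref{exit} at the first such time $t$. This shows that, given $\cF_s$, the interval fails with probability at most $1-p$.

If $s+m$ is remote, then the cube of radius $L^{80}$ centered at $S_{s+m}$ is first entered during $(s,s+m]$. So if $\tau>n$, all the times of $I$ are remote, and $I$ has no neck, then all the intervals fail. This has probability at most $(1-p)^{\lfloor m/5\rfloor}$. We conclude by a union bound over $I$ and Lemma \ref{sparse}.\qed

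\subsection{Proof of Lemma \ref{regular}}\label{s55}

A cube $Q$ of radius $10L^6$ is \emph{thin} at time $t$ if $A_t\cap Q$ is contained in a line parallel to $f_1$. A time $t\ge0$ is \emph{open} if $S_t$ lies in a cube that is thin at time $t-1$. The times $0$ and $1$ are open.

Let $t\in[1,\tau)$ be open, with cube $Q$. Then $A_t\cap Q$ is contained in the union of a line and the point $S_t$. So there is a path in $Q$, of length at most $CL^6$, that starts at $S_t$, then avoids $A_t$, and enters a cube of radius $L^6$ disjoint from $A_t$. By \eqref{force} and Lemma \ref{exit},
\begin{equation}\label{restart}
\bP\big(\text{every time in }[t+2m,n]\text{ is regular}\,\big|\,\cF_t\big)\ge p.
\end{equation}

Let $t_1=1$. Let $s_i$ be the first time in $[t_i+2m,n]$ that is not regular, and let $t_{i+1}$ be the first open time in $[s_i,n]$. If one of these times does not exist, we give it the value $n+1$ and stop. By \eqref{restart}, the probability that $\tau>n$ and that $s_m$ is defined and at most $n$ is at most $(1-p)^m$.

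We may therefore assume that there are at most $m$ indices $i$, and that the conclusions of Lemmas \ref{visits} and \ref{necks} hold. The rest of the proof is deterministic. Put
$$J=\Big(\{0\}\cup\bigcup_i\big([t_i,t_i+2m)\cup\{s_i-1\}\big)\Big)\cap[0,n],\qquad W_i=[s_i,t_{i+1}).$$
Then $|J|\le3m^2$, and every time that is not regular lies in $J$ or in some $W_i$. So the lemma follows from the next claim, which bounds the time spent in a tunnel.

\begin{claim}
$|W_i|\le m^8$ for every $i$.
\end{claim}

\begin{proof}
Let $J^+\supset J$ be the set of times $s\le n$ such that $|S_s-S_{s'}|\le\Lambda$ for some $s'\in J$. By Lemma \ref{visits},
$$|J^+|\le3m^2\,(3\Lambda)^k\,m\le m^4.$$
The sets $W_j$ contain no open time. Hence an open time outside $J$ lies in a stretch of regular times that is bounded on both sides by elements of $J$. In particular, it is remote. So, for open times $s,s'\le n$,
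\begin{equation}\label{jump}
|S_s-S_{s'}|\le\Lambda\quad\Longrightarrow\quad|s-s'|<m\ \text{ or }\ \{s,s'\}\subset J^+.
\end{equation}

Let $t\in W_i$. Since $t$ is not open, the cube of radius $10L^6$ centered at $S_t$ is not thin at time $t-1$. Let $O(t)$ be the set of times at which $S$ visits this cube, up to and including the visit that makes it cease to be thin. All the times in $O(t)$ are open, and their sites do not lie on one line parallel to $f_1$.

Pick $o(t)\in O(t)$. The sites $S_t$ and $S_s$, for $s\in O(t)\cup O(t+1)$, are all within distance $\Lambda/2$ of one another. Also $o(s_i)\in J^+$, because $s_i-1\in J$. We show that
\begin{equation}\label{near}
\dist\big(o(t),J^+\big)\le2m^2\qquad\text{for all }t\in W_i.
\end{equation}

Suppose that this fails at some $t$. Then $o(t)$ lies in a gap between two consecutive elements of $J^+$, and all the times in this gap are regular. Consider the sequence $o(\cdot)$ from its last entrance into the gap up to time $t$. By \eqref{jump}, it enters within distance $m$ of one end, and then moves by jumps smaller than $m$. So it passes over an interval of $m^2$ remote times, which contains a neck $u$.

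Thus there are two consecutive values $s\le u\le s'$ of the sequence, taken in some order, both in the gap and with $s'-s<m$. Since $|S_{s'}-S_s|\le\Lambda/2$, \eqref{neck} gives $s'-s\le\Lambda/2$. In particular $|s-u|\le\Lambda/2$.

Write $s=o(t')$, and let $s''\in O(t')$. As $s\notin J^+$, \eqref{jump} gives $|s''-s|<m$. Then \eqref{neck} gives $|s''-s|\le\Lambda/2$. So $O(t')\subset[u-\Lambda,u+\Lambda]$, and all its sites lie on the straight segment of the neck. This contradicts the definition of $O(t')$, and proves \eqref{near}.

By \eqref{near}, $o(\cdot)$ takes at most $5m^6$ values. During $W_i$, the process $S$ stays within distance $\Lambda$ of the corresponding sites. Lemma \ref{visits} now gives $|W_i|\le5m^6\,(3\Lambda)^k\,m\le m^8$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BFV} V. Beffara, S. Friedli and Y. Velenik. Scaling limit of the prudent walk. \emph{Electron. Commun. Probab.} 15 (2010), 44--58.

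\bibitem{CN} F. Camia and C. M. Newman. Critical percolation exploration path and $\mathrm{SLE}_6$: a proof of convergence. \emph{Probab. Theory Related Fields} 139 (2007), 473--519.

\bibitem{CT} A. Collevecchio and P. Tarr\`es. Transience and diffusion for once-reinforced random walk on periodic lattices. arXiv:2612.32408 (2026).

\bibitem{EK} D. Elboim and G. Kozma. Once-reinforced random walk in high dimensions. arXiv:2601.17972 (2026).

\bibitem{ES} D. Elboim and A. Sly. Infinite cycles in the interchange process in five dimensions. Preprint (2022).

\bibitem{Er} P. Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{EtK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.

\bibitem{Go} M. I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

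\bibitem{HS} T. Hara and G. Slade. Self-avoiding walk in five or more dimensions. I. The critical behaviour. \emph{Comm. Math. Phys.} 147 (1992), 101--136.

\bibitem{HTT} M. Heydenreich, L. Taggi and N. Torri. Prudent walk in dimension six and higher. arXiv:2210.03174 (2022).

\bibitem{Ke} T. Kennedy. The smart kinetic self-avoiding walk and Schramm--Loewner evolution. \emph{J. Stat. Phys.} 160 (2015), 302--320.

\bibitem{KL} K. Kremer and J. W. Lyklema. Indefinitely growing self-avoiding walk. \emph{Phys. Rev. Lett.} 54 (1985), 267--269.

\bibitem{La} G. F. Lawler. A self-avoiding random walk. \emph{Duke Math. J.} 47 (1980), 655--693.

\bibitem{PST} N. P\'etr\'elis, R. Sun and N. Torri. Scaling limit of the uniform prudent walk. arXiv:1702.04915 (2017).

\bibitem{Sm} S. Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I} 333 (2001), 239--244.

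\bibitem{TD} L. Turban and J.-M. Debierre. Self-directed walk: a Monte Carlo study in two dimensions. \emph{J. Phys. A} 20 (1987), 679--686.

\bibitem{WT} A. Weinrib and S. A. Trugman. A new kinetic walk and percolation perimeters. \emph{Phys. Rev. B} 31 (1985), 2993--2997.

\end{thebibliography}

\end{document}
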